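# A short proof of the upper tail theorem for induced 4-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen Antonir determined the logarithmic upper tail of the number of induced 4-cycles in the sparse random graph $G_{n,p}$. The rate has infinitely many phase transitions. We give a short, self-contained proof. Its main new ingredient is an elementary inequality that bounds the square root of the number of induced 4-cycles by a sum over vertices. All the phase transitions below $p=n^{-2/3}$ follow from it at once. The proof also covers a larger range: all $p$ with $\sqrt{\log n}/n\ll p\ll n^{-1/2}$ or $n^{-1/2}\ll p\ll1$.

## 1. Introduction

Let $X$ be the number of induced 4-cycles in $G=G_{n,p}$, and fix $\delta>0$. We assume that $p\to0$ and write
$$M=n^2p^2,\qquad L=\log(1/p),\qquad \mu=\mathbb EX=3\binom n4p^4(1-p)^2\sim \frac{M^2}{8}.$$
Let
$$h(\delta)=\sqrt{\frac\delta2+\frac1{16}}-\frac14$$
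be the positive root of $2x^2+x=\delta$.

### Previous results

For ordinary (non-induced) subgraph counts, Janson, Oleszkiewicz and Ruciński [5] determined the logarithmic upper tail up to a factor $O(L)$. Harel, Mousset and Samotij [4] refined their moment argument and obtained sharp asymptotics for cliques. Building on this, Basak and Basu [1] treated all connected regular graphs. For the non-induced 4-cycle, their result starts at $p\gg\sqrt{\log n}/n$. Cohen Antonir, Harel, Mousset and Samotij [3] recently treated non-induced counts of irregular graphs.

The best previous result on $X$ is the main theorem of Cohen Antonir [2, Theorem 1.2]. Put $c_1=0$, and $c_k=1/\big(2+\sqrt{(k+1)/(k-1)}\big)$ for $k\ge2$. The theorem says that, for $p\gg(\log n)^9/n$ and fixed $k\ge2$,
$$
\frac{-\log\mathbb P(X\ge(1+\delta)\mu)}{ML}\sim
\begin{cases}
\rho_k\sqrt{\delta/2}&\text{if } n^{-1+c_{k-1}}\le p\le n^{-1+c_k},\\
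\sqrt{\delta/2}&\text{if } n^{-2/3}\le p\ll n^{-1/2}/\log n,\\
h(\delta)&\text{if } n^{-1/2}\ll p\ll1,
\end{cases}\tag{1}
$$
where
$$\rho_k=\sqrt{\frac k{k-1}}\left(1-\frac2k+\frac{\log n}{k\log(1/p)}\right).$$
I know of no proof other than the one in [2].

The statement (1) corrects two misprints in the arXiv version of [2], to which all our references point.

- The formula for $\rho_k$ is printed there with $\log p$ in place of $\log(1/p)$. This would make $\rho_2$ negative.
- The last case is printed as $\sqrt{\delta/2+1/128}-1/\sqrt{128}$. This exceeds $h(\delta)$, so the construction in Section 4 rules it out.

The values in (1) are those obtained in the body of that paper [2, Theorems 4.1 and 6.1, Lemma 5.1].

### The theorem

For $p>1/n$, define $\alpha\in[0,1)$ by $p^\alpha=\min\{1,np^2\}$, and set
$$\rho_k=\frac{k-\alpha}{\sqrt{k(k-1)}}\quad(k=2,3,\dots),\qquad \rho=\inf_{k\ge2}\rho_k .$$
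When $np^2\le1$ we have $\alpha=2-(\log n)/L$, so this is the same $\rho_k$ as in (1). Its numerator and denominator both lie in $[k-1,k]$. Hence
$$1-\frac1k\le\rho_k\le1+\frac1{k-1}\qquad\text{and}\qquad\frac12\le\rho\le1.\tag{2}$$

**Theorem 1.** *Fix $\delta>0$ and suppose that $\sqrt{\log n}/n\ll p\ll1$. Then*
$$-\log\mathbb P(X\ge(1+\delta)\mu)=(1+o(1))\,r(\delta)\,ML,$$
*where*
$$r(\delta)=\begin{cases}\rho\sqrt{\delta/2}&\text{if }np^2\to0\quad\text{(the sparse case)},\\ h(\delta)&\text{if }np^2\to\infty\quad\text{(the dense case)}.\end{cases}$$

Section 5 checks that this contains (1). It also lowers $(\log n)^9$ to $\sqrt{\log n}$, closes the logarithmic gap below $n^{-1/2}$, and allows $k$ to grow with $n$. Like [2], it does not treat $p=\Theta(n^{-1/2})$.

### What is new in the proof

The proof uses no result from the literature. It makes three simplifications.

1. **One inequality replaces the optimisation.** In [2, §6.2] the sparse range is split at $n^{-2/3}$. Below that point, the cycle count is bounded by a quadratic polynomial in about $1/\varepsilon$ variables. The resulting problem is solved by repeatedly moving mass between coordinates. Our Lemma 2(a) is additive over vertices, so each vertex is optimised separately. This gives $\inf_k\rho_k$ directly, throughout the sparse range.

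2. **One vertex weight replaces the dyadic enumeration.** The count of cores in [2, Lemma 5.2] uses two types of edges and dyadic degree classes. We give a vertex of degree $d$ the weight $d-1+np^2$. A single averaging step then counts cores at every density (Lemma 4).

3. **The upper bound never conditions on non-edges.** In [2, §§2–3] a general theorem on subcubes is proved first. One then passes to seeds, structured seeds and cores, which also requires solving an auxiliary variational problem [2, Lemma 5.1]. We replace all of this by one expectation computation (Lemma 3).

The overall scheme of seeds, cores and a union bound is that of [4], and Lemma 3 adapts the moment argument of [4, 5]. Lower bounds on products of degrees in cores are used in [1, 2, 4]. From [2] we take the functional $F$ below, Lemma 2(b), and the constructions for the lower bound. We also take from [2] the ideas of counting cycles by opposite edges and of charging a core for the choice of its vertices.

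**Conventions.** All graphs have vertex set $[n]$, and $e(H)$ is the number of edges of $H$. We take $n$ sufficiently large. Asymptotic estimates may depend on $\delta$, on the fixed parameter $\varepsilon$ and on the sequence $p$, but they are uniform over the graphs considered. In both cases of Theorem 1, $r(\delta)$ is at most $\sqrt\delta$, is bounded away from zero, and is continuous in $\delta$ uniformly in $n$.

## 2. The counting inequality

Let $I(H)$ be the number of induced 4-cycles of a graph $H$. Let $J(H)$ be the number of 4-sets of vertices that induce a two-edge path together with an isolated vertex.

**Lemma 2.** *Let $H$ have $m$ edges and degrees $d_v$.*

*(a) For every independent set $A$ of $H$,*
$$2\sqrt{I(H)}\le e(H-A)+\sum_{a\in A}\sqrt{d_a(d_a-1)}.$$

*(b) $J(H)\le nm^2$ and $J(H)\le mn^2/8$.*

*Proof.* (a) We may assume that $A$ contains no isolated vertex. Call two edges *opposite* if they are disjoint and lie on a common induced 4-cycle. There are exactly $4I(H)$ ordered pairs of opposite edges.

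Partition the edges into blocks: for each $a\in A$, the star of all edges at $a$, and one last block consisting of the edges of $H-A$. Put $\sigma(S)=|S|-1$ for each star and $\sigma(S)=|S|$ for the last block.

Any edge $f$ is opposite to at most $\sigma(S)$ edges of a block $S$. Indeed, if $f$ is opposite to an edge at $a$, then the other edge of that cycle at $a$ meets $f$, and so is not opposite to $f$. Therefore, for any blocks $S$ and $T$, possibly equal, the number of opposite pairs in $S\times T$ is at most
$$\min\{\sigma(S)|T|,\ |S|\sigma(T)\}\le\sqrt{|S|\sigma(S)}\,\sqrt{|T|\sigma(T)}.$$
Summing over $S$ and $T$ gives $4I(H)\le\big(\sum_S\sqrt{|S|\sigma(S)}\big)^2$, which is (a).

(b) A set counted by $J(H)$ is determined by its two edges and its isolated vertex. This gives the first bound. If such a set contains the edge $uv$, then exactly one of its other two vertices has a neighbour in $\{u,v\}$. So each edge lies in at most $n^2/4$ such sets. Each set contains two edges, which gives the second bound. ∎

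Define
$$F(H)=I(H)+p^2J(H).$$
Lemma 2, with $A=\emptyset$, gives
$$F(H)\le \frac{m^2}4+\frac{mM}8.\tag{3}$$

## 3. The upper bound on the probability

Fix $0<\varepsilon<\delta/3$, and set
$$\delta'=\delta-3\varepsilon,\qquad t=\left\lceil\frac{(1+\delta)^2ML}{\varepsilon}\right\rceil,\qquad \tau=\frac{\varepsilon\mu}{4t}=\Theta(M/L).$$
Since $M\gg\log n\ge L$, we have $\tau\to\infty$.

Call a graph $H$ a *seed* if
$$e(H)\le4t\qquad\text{and}\qquad F(H)\ge\delta'\mu+\tau e(H).$$
A *core* is a seed that is minimal under inclusion of edge sets.

### The upper tail forces a core

**Lemma 3.** $\ \mathbb P\big(X\ge(1+\delta)\mu\text{ and }G\text{ contains no core}\big)\le p^{(1+\delta)M}$.

*Proof.* For a graph $H$ with $m\le4t$ edges, let
$$g(H)=\sum_Cp^{|C\setminus H|},$$
where $C$ runs over the edge sets of those 4-cycles of $K_n$ that have neither diagonal in $H$. Split the sum according to $C\cap H$.

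| $C\cap H$ | Contribution is at most |
|---|---|
| no edge | $3\binom n4p^4=(1+o(1))\mu$ |
| one edge | $mn^2p^3$ |
| two disjoint edges, or three edges | $m^2p$ |
| two adjacent edges | $p^2J(H)$ |
| four edges | $I(H)$ |

The third row holds because two disjoint edges lie on exactly two 4-cycles of $K_n$. In the last two rows, the vertex set of $C$ is counted by $J(H)$ or $I(H)$ respectively, and it determines $C$.

The second and third rows are $O(pL^2M^2)=o(\mu)$. If $H$ is not a seed, then $F(H)<\delta'\mu+4t\tau=(\delta-2\varepsilon)\mu$, and so
$$g(H)\le(1+\delta-\varepsilon)\mu.\tag{4}$$

Call a sequence $(C_1,\dots,C_j)$ of 4-cycles of $K_n$ *admissible* if, for every $i\le j$, the graph $C_1\cup\dots\cup C_{i-1}$ is not a seed and contains no diagonal of $C_i$. Repetitions are allowed. Let $Z_j$ count the admissible sequences of length $j$ all of whose edges lie in $G$, with $Z_0=1$.

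A sequence with union $H$ lies in $G$ with probability $p^{e(H)}$. Appending $C$ multiplies this probability by $p^{|C\setminus H|}$. Summing over the last cycle and using (4), we get
$$\mathbb EZ_{j+1}\le(1+\delta-\varepsilon)\mu\cdot\mathbb EZ_j\qquad(0\le j<t).$$

If $G$ contains no core, it contains no seed. Every sequence of $t$ induced 4-cycles of $G$ is then admissible, so $Z_t\ge X^t$. By Markov's inequality, the probability in the lemma is at most
$$\frac{\mathbb EZ_t}{((1+\delta)\mu)^t}\le\Big(1-\frac{\varepsilon}{1+\delta}\Big)^t\le e^{-(1+\delta)ML}.\qquad∎$$

### Counting cores

Let $H$ be a core with $m$ edges. Let $V$ be its set of non-isolated vertices, and put $s=|V|$. By (3), we have $2(m/M)^2+m/M\ge\delta'-o(1)$. Hence
$$(h(\delta')-o(1))M\le m\le4t=O(ML).\tag{5}$$

Give each $v\in V$ the positive weight
$$w_v=d_v-1+np^2.$$
By (5), the total weight $W=\sum_{v\in V}w_v$ satisfies $W\le2m+M=O(m)$.

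Let $uv$ be an edge of $H$. Deleting it affects only the 4-sets that contain both $u$ and $v$. At most $(d_u-1)(d_v-1)$ of these are counted by $I(H)$, and at most $(d_u+d_v-2)n$ by $J(H)$. Since $H$ is a seed and $H-uv$ is not,
$$\tau<F(H)-F(H-uv)\le(d_u-1)(d_v-1)+(d_u+d_v-2)np^2\le w_uw_v.\tag{6}$$

**Lemma 4.** *There are at most $p^{-\alpha s}L^{3m}$ cores with $m$ edges and $s$ non-isolated vertices.*

*Proof.* We may assume that $m$ satisfies (5). Since $np^\alpha\le M$, the number of choices for $V$ is
$$\binom ns\le p^{-\alpha s}(1+p^\alpha)^n\le p^{-\alpha s}e^M.$$
The degrees on $V$ are positive integers with sum $2m$, so there are at most $4^m$ choices for them. They determine the weights.

Since $\sum_{u,v\in V}w_uw_v=W^2$, the number $N$ of pairs with $w_uw_v>\tau$ satisfies
$$N\le W^2/\tau=O(m^2L/M)=O(mL^2).$$
By (6), all $m$ edges are among these pairs. They can therefore be chosen in at most $(eN/m)^m=(O(L^2))^m$ ways. Multiply the three bounds, and use $M=O(m)$ and $L\to\infty$. ∎

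### The cost of a core

By Lemma 4, the exponent that matters in a union bound is $m-\alpha s$.

**Lemma 5.** *Every core satisfies*
$$\text{(i)}\ \ m-\alpha s\ge m/3,\qquad\qquad\text{(ii)}\ \ m-\alpha s\ge(r(\delta')-o(1))M.$$

*Proof.* In the dense case $\alpha=0$, so (i) is trivial and (ii) is (5).

Now consider the sparse case, where $np^2=p^\alpha\to0$. Let $A=\{v\in V:w_v\le\sqrt\tau\}$. This set is independent by (6). Also $|V\setminus A|\le W/\sqrt\tau=o(m)$, so
$$s=|A|+o(m).\tag{7}$$

(i) If $\alpha\le1/3$, use $s\le2m$. If $\alpha>1/3$, then $np^2\le p^{1/3}=o(L^{-2})$. On the other hand, (6) gives $w_v>\tau/W=\Omega(L^{-2})$ for every $v\in V$. So no vertex has degree one. As $A$ is independent, $|A|\le m/2$, and (i) follows from (7).

(ii) If $m>3\sqrt\delta\,M$, this follows from (i). Otherwise Lemma 2(b) gives $p^2J(H)\le np^2m^2=o(M^2)$. Since $F(H)\ge\delta'\mu$, we obtain $I(H)\ge(\delta'-o(1))M^2/8$.

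We have $d-\alpha\ge\rho\sqrt{d(d-1)}$ for every integer $d\ge1$. For $d\ge2$ this is the definition of $\rho$, and for $d=1$ it holds because $\alpha<1$. Using also $\rho\le1$, Lemma 2(a) gives
$$m-\alpha|A|=e(H-A)+\sum_{a\in A}(d_a-\alpha)\ \ge\ 2\rho\sqrt{I(H)}\ \ge\ \big(\rho\sqrt{\delta'/2}-o(1)\big)M.$$
Together with (7) and $m=O(M)$, this proves (ii). ∎

### The union bound

Fix a pair $(m,s)$ that occurs for some core. By Lemmas 4 and 5, the probability that $G$ contains a core with these parameters is at most
$$p^{m-\alpha s}L^{3m}\le(pL^9)^{m-\alpha s}\le p^{(r(\delta')-o(1))M},$$
because $pL^9=p^{1-o(1)}$. There are at most $32t^2=e^{o(ML)}$ such pairs. Adding the bound of Lemma 3, and noting that $r(\delta')\le1+\delta$, we get
$$\mathbb P(X\ge(1+\delta)\mu)\le p^{(r(\delta-3\varepsilon)-o(1))M}.$$
Since $\varepsilon$ is arbitrary, this proves the upper bound on the probability in Theorem 1.

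## 4. The lower bound on the probability

Fix $\varepsilon>0$. In each case we will choose integers $2\le k=o(n)$ and $2\le b\le n/2$ such that
$$Q:=\binom k2\binom b2+k\binom b2(n-k-b)p^2\ge(\delta+2\varepsilon-o(1))\frac{M^2}8.\tag{8}$$

Let $B$ be the set of vertices outside $[k]$ that are adjacent in $G$ to all of $[k]$. Then $|B|$ is binomial with parameters $n-k$ and $p^k$. Since $(1-p^k)^n\ge e^{-2np^2}=p^{o(M)}$,
$$\mathbb P(|B|=b)\ge\binom{n-k}bp^{kb+o(M)}.$$

Condition on any value of $B$ of size $b$. This affects only the pairs between $[k]$ and its complement. A pair between $[k]$ and a vertex outside $[k]\cup B$ is now an edge with probability $(p-p^k)/(1-p^k)\le p$. Consider three disjoint families of potential induced cycles:

- cycles that avoid $[k]$;
- cycles $xyx'y'$ with $x,x'\in[k]$ and $y,y'\in B$;
- cycles $xyzy'$ with $x\in[k]$, $y,y'\in B$ and $z\notin[k]\cup B$.

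Summing their probabilities and using (8), we get
$$\mathbb E\big[X\bigm||B|=b\big]\ge(1-p)^2\left(3\binom{n-k}4p^4+Q\right)\ge(1+\delta+\varepsilon)\mu.$$
Since $X\le n^4$, the conditional probability that $X\ge(1+\delta)\mu$ is at least $\varepsilon\mu/n^4=\Theta(p^4)=p^{o(M)}$. Thus
$$\mathbb P(X\ge(1+\delta)\mu)\ge\binom{n-k}bp^{kb+o(M)}.\tag{9}$$

**Dense case.** Put $\lambda=h(\delta+2\varepsilon)$, $k=\lceil2\lambda np^2\rceil$ and $b=\lfloor n/2\rfloor$. Then $k\to\infty$, $k=o(n)$ and $kb\sim\lambda M$. Condition (8) holds because
$$Q\sim\frac{\lambda^2M^2}4+\frac{\lambda M^2}8=(\delta+2\varepsilon)\frac{M^2}8.$$
By (9), the probability is at least $p^{(h(\delta+2\varepsilon)+o(1))M}$. Now let $\varepsilon\to0$.

**Sparse case.** Fix $k\ge2$, and put
$$b=\left\lceil M\sqrt{\frac{\delta+2\varepsilon}{2k(k-1)}}\right\rceil.$$
Then $b=\Theta(M)=o(n)$, and the first term of $Q$ alone gives (8). Since $n/M=p^{-\alpha}$,
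$$\binom{n-k}b\ge\Big(\frac{n-k}b\Big)^b=p^{-\alpha b}e^{O(M)}=p^{-\alpha b+o(M)}.$$
By (9), the probability is at least
$$p^{(k-\alpha)b+o(M)}=p^{\left(\rho_k\sqrt{(\delta+2\varepsilon)/2}+o(1)\right)M}.$$
For any fixed $K\ge2$, this holds simultaneously for all $2\le k\le K$. By (2), we have $\min_{k\le K}\rho_k\le\rho+2/(K-1)$. Letting $K\to\infty$ and $\varepsilon\to0$ completes the proof of Theorem 1. ∎

## 5. The phase transitions

It remains to read off (1) from Theorem 1. The dense case is identical. In the sparse case write $p=n^{-1+c}$, so that $\alpha=(1-2c)/(1-c)$.

For $k\ge2$, put $\gamma=\sqrt{(k+1)/(k-1)}$, so that $k=(\gamma^2+1)/(\gamma^2-1)$. Then
$$\rho_k\le\rho_{k+1}\iff\gamma(k-\alpha)\le k+1-\alpha\iff\alpha\ge\frac{\gamma}{\gamma+1}\iff c\le\frac1{2+\gamma}=c_k,$$
with equality exactly when $c=c_k$.

The sequence $c_k$ increases to $1/3$. Hence $\rho=\rho_k$ when $c_{k-1}\le c\le c_k$. When $c\ge1/3$, the sequence $\rho_k$ decreases to $1$, so $\rho=1$. These are the first two cases of (1).
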